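\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\sB}{\mathscr B}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title{On the Self-Propulsion of a Freely Rotating Rigid Body\\ in a Viscous Liquid by Oscillating Boundary Data}
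\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body $\sB$ moves in an unbounded Navier--Stokes liquid, driven only by a time-periodic boundary velocity $\delta V_*$ with zero average. If $\sB$ is prevented from rotating, it is known to self-propel for small $\delta$ provided a certain quadratic functional of $V_*$, the thrust, does not vanish. We remove the constraint on rotation. We expand the average velocity of $\sB$ up to and including the order $\delta^3$, for every periodic weak solution that obeys the energy inequality, and we determine the resulting net motion. We then show that every body with a smooth portion of boundary does self-propel for suitable data. In fact, the quadratic and cubic thrusts can be assigned arbitrarily and independently by means of tangential data supported in any prescribed smooth patch. Consequently, $\sB$ can be sent in any direction, generic data propel it, and a nonzero quadratic thrust is not necessary for self-propulsion.
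\end{abstract}

\section*{Introduction}
A body can travel through a viscous liquid, with no help from external forces, by setting the liquid in motion at its own surface. For steady boundary data the rigorous theory of this phenomenon goes back to Galdi \cite{Ga99,Ga02}; see \cite{HST,NRS} for later developments. Much less is known when the data oscillate with zero average, because then the linearized equations predict no net motion.

Let $\sB$ be a rigid body and $\Omega$ its exterior. In a frame attached to $\sB$, with origin at the center of mass, the velocity of $\sB$ is $U=\gamma+\omega\times x$, and the governing equations read \cite{Ga02}
\begin{equation}\label{SE}
\begin{gathered}
\partial_tv+(v-U)\cdot\nabla v+\omega\times v=\Div\T(v,p),\qquad \Div v=0\quad\text{in }\Omega\times\R,\\
v=v_*+U\quad\text{on }\pO\times\R,\\
M(\dot\gamma+\omega\times\gamma)+\int_\pO\big[\T(v,p)n-(v_*\cdot n)v\big]=0,\\
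I\dot\omega+\omega\times I\omega+\int_\pO x\times\big[\T(v,p)n-(v_*\cdot n)v\big]=0,
\end{gathered}
\end{equation}
with $v$ vanishing at infinity. Here $\T(v,p)=2\nu\D(v)-p\,{\rm Id}$, $\D(v)$ is the symmetric part of $\nabla v$, and $n$ is the outer normal to $\Omega$. Moreover, $M>0$ and the positive definite matrix $I$ are the mass and the inertia tensor of $\sB$, divided by the density of the liquid. The datum $v_*=\delta V_*$ is periodic in time with period $T$. We call \eqref{SE} the problem of the \emph{free} body. For the \emph{constrained} body an external torque keeps $\omega=0$, and the last equation is dropped. A bar will denote the average over a period.

The constrained body was studied by Galdi \cite{Ga20}. For $\overline{V_*}=0$ and small $\delta$ he constructed a strong periodic solution and identified a vector $G$, quadratic in $V_*$, such that, if $G\ne0$,
\begin{equation}\label{old}
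\overline\gamma=\delta^2\mathbb A^{-1}G+O(\delta^{11/4}),
\end{equation}
where $\mathbb A$ is the Stokes resistance matrix \cite[Theorems 7.1 and 8.1]{Ga20}. He also exhibited data for which $G=0$ and no net motion occurs. Galdi, Muha and Rado\v sevi\'c \cite{GMR} proved an analogue of \eqref{old}, with remainder $o(\delta^2)$, for a body that changes its shape, and evaluated the thrust for a deformed ball. They too exclude rotation, and leave it to future work. For the related problem of a body driven by a periodic force, see \cite{ER}. Formal amplitude expansions, with explicit results mainly for spheres, can be found in \cite{FJ,KC,SL}.

Three questions are left open by these results. What happens if the body is free to rotate? Does a given body admit \emph{any} datum with $G\neq0$? Can the body move when $G=0$? We answer all three for a rigid body.

First, we prove that if $\overline{V_*}=0$, then \emph{every} periodic weak solution obeying the energy inequality satisfies
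\begin{equation}\label{new}
\overline U=\delta^2\mathbb A^{-1}G_2+\delta^3\mathbb A^{-1}G_3+
\begin{cases}O(\delta^{7/2})&\text{for the free body,}\\ O(\delta^4)&\text{for the constrained body}\end{cases}
\end{equation}
(Theorem \ref{T:exp}). Such solutions exist for small $\delta$ (Theorem \ref{T:ex}), and no condition on the flux of $V_*$ is needed. The thrusts $G_2$ and $G_3$ are quadratic and cubic in $V_*$, and are computed from linear problems. For the constrained body $G_2=G$, and \eqref{new} applies in particular to the solution of \cite{Ga20}.

For a rotating body, $\overline\gamma\ne0$ does not imply net motion, since the body may go round in circles. We identify two vectors $\xi$ and $\varpi$, quadratic in $V_*$, such that, if $\varpi\neq0$, the mean velocity of the center of mass in an inertial frame is
\[
\delta^2\,\frac{\xi\cdot\varpi}{|\varpi|^2}\,\varpi+O(\delta^3).
\]
Thus the free body self-propels whenever $\xi\cdot\varpi\ne0$ (Theorem \ref{T:drift}).

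Finally, let $\Gamma$ be any smooth open portion of $\pO$, however small. We show that both $(\xi,\varpi)$ and $(G_2,G_3)$ take \emph{all} possible values as $V_*$ ranges over smooth \emph{tangential} data with zero average and support in $\Gamma$ (Theorem \ref{T:onto}). Hence a body of any shape and mass can be propelled in any direction. Moreover, the constrained body can be propelled at order $\delta^3$ with $G=0$, and the best possible exponent in the remainder of \eqref{old} is exactly $3$.

The obstacle in the proof of \eqref{new} is the term $(\omega\times x)\cdot\nabla v$, whose coefficient is both unbounded and unknown. We avoid solving any linear problem that contains it. Instead, we build an approximate solution and compare it with an arbitrary weak solution, in the manner of weak--strong uniqueness proofs \cite{Se}. The approximate solution decays fast enough for two reasons: the leading oscillatory fields have rapidly decaying vorticity, and the forces they generate have zero resultant. (That zero resultant improves decay is a familiar feature of steady self-propulsion \cite{Ga99}.) For the free body, the steady fields are then cut off at distance $1/\delta$. To prove that the thrusts are onto, we use data of short wavelength. They create a thin layer whose Reynolds stress acts on the outer flow as a slip velocity. This is the classical mechanism of steady streaming \cite{Ny}, which we use here on a curved surface and with error bounds.

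The paper is organized as follows. Section 1 contains notation and basic estimates. In Section 2 we construct weak solutions and prove the comparison estimate. Section 3 treats the linear problems. The expansion \eqref{new} is proved in Section 4, and the conditions for self-propulsion in Section 5; both sections also cover the simpler case $\overline{V_*}\ne0$. In Section 6 we study data of short wavelength, and in Section 7 we determine the range of the thrusts.

\section{Preliminary Results}
Throughout, $\Omega$ is a connected exterior domain of class $C^2$, and $R_0\ge1$ is such that $\sB\subset\{|x|<R_0/2\}$. We set
\[
\Omega_r=\Omega\cap\{|x|<r\},\quad \Omega^r=\{|x|>r\},\quad A_r=\{r<|x|<2r\},\quad \varrho=(1+|x|^2)^{1/2},\quad\sigma=2\pi/T .
\]
The norms of $L^q(A)$ and $W^{m,q}(A)$ are $\|\cdot\|_{q,A}$ and $\|\cdot\|_{m,q,A}$, and $A$ is omitted if $A=\Omega$. Spaces such as $L^2(X)$, $W^{1,2}(X)$ and $C(X)$ consist of $T$-periodic functions with values in $X$. An integral over $\Omega$ means the limit of the integrals over $\Omega_r$ as $r\to\infty$. Real forms are extended to complex fields multilinearly, and a superscript $*$ denotes complex conjugation.

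We put $\kappa=1$ for the free body and $\kappa=0$ for the constrained one. By $\cR$ we denote the space of fields $\gamma+\omega\times x$, where $\omega=0$ if $\kappa=0$. A \emph{state} is a solenoidal field $v\in W^{1,2}_{\rm loc}(\overline\Omega)$ together with an element $U_v=\gamma_v+\omega_v\times x$ of $\cR$. Its \emph{slip} is $s_v=(v-U_v)|_\pO$. For states $u,v,\varphi$ we define
\begin{align*}
\langle u,v\rangle&=\int_\Omega u\cdot v+M\gamma_u\cdot\gamma_v+\omega_u\cdot I\omega_v,\qquad a(u,v)=2\nu\int_\Omega\D(u):\D(v),\\
b_0(U_u,v,\varphi)&=-\int_\Omega\big[U_u\cdot\nabla\varphi\cdot v+(\omega_u\times v)\cdot\varphi\big]-M(\omega_u\times\gamma_v)\cdot\gamma_\varphi-(\omega_v\times I\omega_u)\cdot\omega_\varphi,\\
b(u,v,\varphi)&=\int_\Omega u\cdot\nabla\varphi\cdot v+b_0(U_u,v,\varphi),\qquad B(u,v,\varphi)=\tfrac12\big[b(u,v,\varphi)+b(v,u,\varphi)\big].
\end{align*}

Let $\cH$ be the space of states with $v\in L^6$, $\nabla v\in L^2$ and zero slip. Extend $\varphi\in\cH$ by $U_\varphi$ in $\sB$. The Korn, Sobolev and Hardy inequalities in $\R^3$ then show that $\cH$ is a Hilbert space with norm $\|\varphi\|_\cH=a(\varphi,\varphi)^{1/2}$, and that
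\begin{equation}\label{korn}
\|\nabla\varphi\|_2+\|\varphi\|_6+\|\varphi/\varrho\|_2+|U_\varphi|\le c\|\varphi\|_\cH .
\end{equation}
We write $\cV=\cH\cap L^2$, and $\cH_c$ for the elements of $\cH$ with bounded support.

For $\zeta\in\cR$, let $h_\zeta$ be the element of $\cH$ of least norm with $U_{h_\zeta}=\zeta$. It is the steady Stokes flow with boundary value $\zeta$. By the local regularity theory for the Stokes system \cite[Chapter IV]{Gab}, $h_\zeta$ and $\nabla h_\zeta$ are bounded, and $h_\zeta$ is smooth up to every smooth portion of $\pO$. The resistance operator $\mathbb A:\cR\to\cR'$, given by $(\mathbb A\zeta)(\zeta')=a(h_\zeta,h_{\zeta'})$, is symmetric and positive definite. By the minimality of $h_\zeta$,
\begin{equation}\label{lor}
a(u,h_\zeta)=(\mathbb AU_u)(\zeta)\qquad\text{for all }u\in\cH .
\end{equation}

To carry the flux, we fix a smooth solenoidal field $\Sigma$ on $\overline\Omega$ that equals $x/(4\pi|x|^3)$ in $\Omega^{R_0}$, and we set $U_\Sigma=0$. (It is obtained by gluing this field to a unit source located inside $\sB$.) For solenoidal $v$, let $\mu_v$ be its outward flux through large spheres, so that $|\mu_v|\le c\|v\|_{2,A_{R_0}}$. Set
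\[
v^\circ=v-\mu_v\Sigma,\qquad |v|_\flat=\|\varrho v^\circ\|_2+|\mu_v|+|U_v|,\qquad \tn v=\|\varrho^\kappa v^\circ\|_2+\|v\|_{1,2}+|U_v| .
\]

Let $\eta_r(x)=\eta(|x|/r)$, with $\eta$ smooth, equal to $1$ near $[0,1]$ and to $0$ near $[2,\infty)$. Let $\mathfrak B_r$ be the Bogovskii operator on $A_r$ \cite[Section III.3]{Gab}, obtained by scaling from the one on $A_1$. For $r\ge R_0$ we define the solenoidal cut-off
\[
K_rv=\mu_v\Sigma+\eta_rv^\circ-\mathfrak B_r(\nabla\eta_r\cdot v^\circ),\qquad U_{K_rv}=U_v .
\]
It preserves $W^{2,2}$, equals $v$ in $\Omega_r$, and equals $\mu_v\Sigma$ in $\Omega^{2r}$. With $c$ independent of $r$,
\begin{equation}\label{cut}
\|(K_rv)^\circ\|_{2,A_r}\le c\|v^\circ\|_{2,A_r},\qquad
\|\nabla(K_rv)^\circ\|_{2,A_r}\le c\big(\|\nabla v^\circ\|_{2,A_r}+r^{-1}\|v^\circ\|_{2,A_r}\big).
\end{equation}
In particular, $\cH_c$ is dense in $\cH$ and in $\cV$.

We also fix a bounded linear lifting $g\mapsto E_g$ from $W^{3/2,2}(\pO)$ to states in $W^{2,2}$, such that $E_g$ has slip $g$, $U_{E_g}=0$, and $E_g^\circ=0$ in $\Omega^{2R_0}$. To construct it, subtract from $g$ the multiple of $\Sigma$ having the same flux, solve the Stokes problem in $\Omega_{3R_0}$ with zero data on the outer sphere, apply $K_{R_0}$, and add back the multiple of $\Sigma$.

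\begin{lemma}\label{L:forms}
Let $\varphi\in\cH$, and let $u,v$ be states for which the right-hand sides below are finite. Then
\begin{gather}
|\langle v,\varphi\rangle|\le c|v|_\flat\|\varphi\|_\cH,\qquad |b_0(U_u,v,\varphi)|\le c|U_u|\,|v|_\flat\|\varphi\|_\cH,\label{b0}\\
|b(u,v,\varphi)|\le c\big(\|u\|_6+|U_u|\big)\tn v\,\|\varphi\|_\cH .\label{b1}
\end{gather}
If $\varphi,\psi\in\cH$ and one of them has bounded support, then
\begin{equation}\label{skew}
b(u,\psi,\varphi)+b(u,\varphi,\psi)=\int_\pO(s_u\cdot n)\,U_\psi\cdot U_\varphi .
\end{equation}
\end{lemma}
\begin{proof}
On a sphere $|x|=r>R_0$ the integral of $\Sigma\cdot\varphi$ vanishes, because $\varphi$ has zero flux. So does the integral of $[(\omega\times x)\cdot\nabla\varphi-\omega\times\varphi]\cdot\Sigma$, because
\[
[(\omega\times x)\cdot\nabla\varphi-\omega\times\varphi]\cdot x=(\omega\times x)\cdot\nabla(\varphi\cdot x).
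\]
(The rotational invariance of a point source is exploited also in \cite{NRS}.) Thus, in $\Omega^{R_0}$, we may replace $v$ by $v^\circ$ in $\langle v,\varphi\rangle$ and in the integrals that contain $\omega_u$. Now \eqref{b0} and \eqref{b1} follow from \eqref{korn} and H\"older's inequality. No weight is needed in \eqref{b1} when $\omega_u=0$. Finally, \eqref{skew} is the divergence theorem for $(u-U_u)\,(\psi\cdot\varphi)$, since all remaining terms are skew in $(\psi,\varphi)$.
\end{proof}

A \emph{force} is a pair $f=(F,\ell)\in L^2\times\cR'$; we call $F$ its density. We set
\[
f(\varphi)=\int_\Omega F\cdot\varphi+\ell(U_\varphi),\qquad |f|_m=\|\varrho^mF\|_2+|\ell| .
\]
A force is continuous on $\cV$, and also on $\cH$ if $|f|_1<\infty$. It is called \emph{balanced} if $|f|_m<\infty$ for all $m$ and $\int_\Omega F\cdot e+\ell(e)=0$ for all constant vectors $e$.

\begin{lemma}\label{L:lamb}
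Let $u,v\in W^{2,2}$ be states with $\varrho\curl u,\ \varrho\curl v\in L^2$. There is a force $\cN(u,v)=(F,\ell)$, symmetric and bilinear in $(u,v)$, such that $\cN(u,v)(\varphi)=B(u,v,\varphi)$ for all $\varphi\in\cH_c$, and
\[
2F=(u-U_u)\times\curl v+(v-U_v)\times\curl u,\qquad |\ell|\le c(\|u\|_{1,2}+|U_u|)(\|v\|_{1,2}+|U_v|).
\]
\end{lemma}
\begin{proof}
By polarization we may take $u=v$. Integrate by parts in $b(v,v,\varphi)$ and use
\[
(v-U_v)\cdot\nabla v+\omega_v\times v=\curl v\times(v-U_v)+\nabla\big(\tfrac12|v|^2-U_v\cdot v\big).
\]
We obtain the stated $F$, and
\[
\ell(U_\varphi)=\int_\pO\big[(s_v\cdot n)v-(\tfrac12|v|^2-U_v\cdot v)n\big]\cdot U_\varphi-M(\omega_v\times\gamma_v)\cdot\gamma_\varphi-(\omega_v\times I\omega_v)\cdot\omega_\varphi .
\]
The trace theorem gives the bound for $\ell$.
\end{proof}
By density, the identity of the lemma extends to $\cV$ or to $\cH$ whenever both sides are continuous there.

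\section{Weak Solutions and a Comparison Estimate}
From now on we assume
\begin{equation}\label{data}
v_*=\delta V_*,\qquad V_*\in W^{1,2}\big(W^{3/2,2}(\pO)\big),\qquad 0<\delta\le1,
\end{equation}
and we write $E(t)=E_{v_*(t)}$. Let $\mathcal T$ be the set of $\varphi\in C(\cH)$ that vanish outside a fixed ball and satisfy $(\varphi,U_\varphi)\in W^{1,2}(L^2\times\cR)$. Testing \eqref{SE} with $\varphi\in\mathcal T$ gives
\begin{equation}\label{weak}
\int_0^T\big[-\langle v,\partial_t\varphi\rangle+a(v,\varphi)-b(v,v,\varphi)\big]=0 .
\end{equation}
Let $\mathcal Z$ be the set of periodic states $z\in C(W^{1,2})$ with slip $v_*$ and $(\varrho z^\circ,\mu_z,U_z)\in W^{1,2}(L^2\times\R\times\cR)$. It contains $E$. Put $\mathsf j(\psi,\varphi)=\int_\pO(v_*\cdot n)U_\psi\cdot U_\varphi$. For $z\in\mathcal Z$ and $v-z\in L^2(\cH)$, Lemma \ref{L:forms} allows us to define
\[
J(v,z)=\int_0^T\Big[\langle\partial_tz,v-z\rangle+a(v,v-z)-b(v,z,v-z)-\tfrac12\,\mathsf j(v-z,v-z)\Big].
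\]
By \eqref{skew}, the formal choice $\varphi=v-E$ in \eqref{weak} produces the energy equation $J(v,E)=0$.

\begin{definition}\label{D:weak}
A $T$-periodic state $v$ is a \emph{weak solution} if $v-E\in L^2(\cH)$, if \eqref{weak} holds for all $\varphi\in\mathcal T$, and if the energy inequality $J(v,E)\le0$ is satisfied.
\end{definition}

\begin{remark}\label{R:strong}
For $\kappa=0$, the solution of \cite[Theorem 6.1]{Ga20} has $v\in W^{1,2}(L^2)\cap L^2(W^{2,2})$ and $\gamma\in W^{1,2}$. Taking $\varphi=K_r(v-E)$ in \eqref{weak} and letting $r\to\infty$, we find $J(v,E)=0$. That solution is therefore a weak solution in the present sense.
\end{remark}

\begin{lemma}\label{L:comp}
There are constants $c_0,c>0$, independent of $v_*$, with the following property. Let $z\in\mathcal Z$ satisfy $\sup_t\tn z\le c_0$, and define its residual by
\[
{\rm Res}_z(\varphi)=\langle\partial_tz,\varphi\rangle+a(z,\varphi)-b(z,z,\varphi),\qquad\varphi\in\cH .
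\]
Then every weak solution $v$ satisfies $\|v-z\|_{L^2(\cH)}\le c\|{\rm Res}_z\|_{L^2(\cH')}$.
\end{lemma}
\begin{proof}
Let $u=v-E$ and $\varphi\in\mathcal T$. From \eqref{skew},
\[
b(v,E,u)-b(v,E+\varphi,u-\varphi)=b(v,v,\varphi)-\mathsf j(u,\varphi)+\tfrac12\mathsf j(\varphi,\varphi).
\]
Together with periodicity and \eqref{weak}, this gives
\[
J(v,E+\varphi)-J(v,E)=\int_0^T\big[\langle v,\partial_t\varphi\rangle-a(v,\varphi)+b(v,v,\varphi)\big]=0 .
\]
We may take $\varphi=K_rz-E$, since $z$ and $E$ have the same slip, and hence the same flux. By \eqref{cut}, as $r\to\infty$ we have $\tn{z-K_rz}\to0$ for each $t$, boundedly, and $|\partial_t(z-K_rz)|_\flat\to0$ in $L^2(0,T)$. Lemma \ref{L:forms} and dominated convergence then yield $J(v,z)=J(v,E)\le0$. With $w=v-z$, this inequality reads
\[
\int_0^T\|w\|_\cH^2\le\int_0^T\big[-{\rm Res}_z(w)+b(w,z,w)+\tfrac12\mathsf j(w,w)\big].
\]
By \eqref{b1}, \eqref{korn} and the trace theorem, the last two terms are bounded by $c\tn z\,\|w\|_\cH^2$. They are absorbed by the left-hand side if $c_0$ is small.
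\end{proof}

\begin{theorem}\label{T:ex}
Assume \eqref{data}. There is $\delta_0>0$ such that a weak solution exists for every $\delta\le\delta_0$, both for the free and for the constrained body.
\end{theorem}
\begin{proof}
We use the Galerkin method for periodic solutions, as in \cite{GS,Ga20}, but directly in $\Omega$. Choose linearly independent $\varphi_j\in\cH_c$ such that each element of $\cH_c$ is the limit in $\cH$ of linear combinations of the $\varphi_j$ with supports in a fixed ball. We seek $v_m=E+u_m$, with $u_m(t)\in{\rm span}\{\varphi_1,\dots,\varphi_m\}$, such that
\begin{equation}\label{gal}
\langle\partial_tv_m,\varphi_j\rangle+a(v_m,\varphi_j)=b(v_m,v_m,\varphi_j),\qquad j\le m .
\end{equation}
By \eqref{skew},
\begin{equation}\label{galen}
\tfrac12\tfrac{d}{dt}\langle u_m,u_m\rangle+\|u_m\|_\cH^2=-\langle\partial_tE,u_m\rangle-a(E,u_m)+b(v_m,E,u_m)+\tfrac12\mathsf j(u_m,u_m).
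\end{equation}
For small $\delta$, Lemma \ref{L:forms} gives
\[
\tfrac d{dt}\langle u_m,u_m\rangle+\|u_m\|^2_\cH\le c\,\delta^2\big(1+\|\partial_tV_*\|^2_{W^{3/2,2}(\pO)}\big).
\]
All norms are equivalent in finite dimension, so the period map of \eqref{gal} sends a large ball into itself. Brouwer's theorem furnishes a periodic solution. It satisfies $\|u_m\|_{L^2(\cH)}\le c\delta$ and, by \eqref{galen}, $J(v_m,E)=0$. Along a subsequence, $u_m\to u$ weakly in $L^2(\cH)$. By \eqref{gal}, each sequence $\langle u_m,\varphi_j\rangle$ is bounded in $W^{1,1}(0,T)$, and therefore converges strongly in $L^2(0,T)$.

We claim that for all $\eps>0$ and $r\geq R_0$ there are $j_0$ and $C$ such that
\begin{equation}\label{fried}
\|\psi\|_{2,\Omega_r}+|U_\psi|\le\eps\|\psi\|_\cH+C\sum_{j\le j_0}|\langle\psi,\varphi_j\rangle|,\qquad\psi\in\cH .
\end{equation}
If not, Rellich's theorem produces $\psi\in\cH\setminus\{0\}$ with $\langle\psi,\varphi\rangle=0$ for all $\varphi\in\cH_c$. Then $\curl\psi=0$ in $\Omega$, so the extension of $\psi$ to $\R^3$ has curl equal to $2\omega_\psi1_\sB$. Since a curl is solenoidal, $\omega_\psi=0$. The extension is thus harmonic and in $L^6$, hence zero. This contradiction proves \eqref{fried}.

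By \eqref{fried}, $u_m\to u$ strongly in $L^2(L^2(\Omega_r))$ for all $r$, and $U_{u_m}\to U_u$ strongly in $L^2(0,T)$. Hence $v=E+u$ satisfies \eqref{weak} for trigonometric polynomials with coefficients in $\cH_c$ and then, by Fej\'er summation, for all $\varphi\in\mathcal T$. Moreover, $E$ is bounded and $\sup_t\|E\|_{3,\Omega^r}\to0$ as $r\to\infty$, so $v_m\otimes E\to v\otimes E$ strongly in $L^2(L^2)$. Together with \eqref{b0}, this shows that $\int_0^Tb(v_m,E,u_m)\to\int_0^Tb(v,E,u)$. Weak lower semicontinuity of the norm now gives $J(v,E)\le0$.
\end{proof}

\section{On the Resolution of the Linear Problems}
We start with an estimate at large distances.

\begin{lemma}\label{L:far}
Let $k\in\mathbb Z\setminus\{0\}$, $m\ge1$ and $r\ge R_0$. Let $u\in W^{2,2}(\Omega^r)$ be solenoidal with zero flux, and suppose that $\ii k\sigma u-\nu\Delta u+\nabla p=F$ in $\Omega^r$. Then
\[
|k|\,\|\varrho u\|_{2,\Omega^{4r}}+\|u\|_{2,2,\Omega^{4r}}+\|\varrho^m\curl u\|_{1,2,\Omega^{4r}}\le c\big(\|\varrho^mF\|_{2,\Omega^r}+|k|\,\|u\|_{2,A_{2r}}+\|u\|_{2,2,A_{2r}}\big),
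\]
with $c$ independent of $k$. The right-hand side is at most $c_k(\|\varrho^mF\|_{2,\Omega^r}+\|u\|_{2,\Omega^r})$.
\end{lemma}
\begin{proof}
Normalize $p$ to have zero mean on $A_{2r}$. Extend $u'=u-K_{2r}u$ and $p'=(1-\eta_{2r})p$ by zero. They solve the same system in $\R^3$ with a right-hand side $F'$ that equals $F$ in $\Omega^{4r}$. Estimating $\nabla p$ on $A_{2r}$ from the equation, we see that $\|\varrho^mF'\|_{2,\R^3}$ is bounded by the right-hand side in the statement.

Let $y=(\ii k\sigma-\nu\Delta)^{-1}F'$. The kernel of this operator is $\ee^{-\lambda|x|}/(4\pi\nu|x|)$, where $\lambda^2=\ii k\sigma/\nu$ and $\re\lambda=|\lambda|/\sqrt2$. Young's inequality gives, with norms over $\R^3$,
\[
|k|\,\|\varrho^my\|_2+\|\varrho^m\nabla y\|_2\le c\|\varrho^mF'\|_2 .
\]
The equation for $\Delta(\varrho^my)$ then gives the same bound for $\|\varrho^my\|_{2,2}$. Now $u'$ is the Helmholtz projection of $y$, so $\curl u'=\curl y$. This projection is a singular integral operator. It is therefore bounded in $W^{2,2}(\R^3)$, and also in the norm $\||x|^\alpha\cdot\|_2$ for $|\alpha|<3/2$ \cite{St}. The first assertion follows. The second follows from interior elliptic estimates applied to $(\ii k\sigma-\nu\Delta)\curl u=\curl F$ and then to $\Delta u=-\curl\curl u$.
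\end{proof}

Put $L_k(u,\varphi)=\ii k\sigma\langle u,\varphi\rangle+a(u,\varphi)$. This bilinear form is symmetric.

\begin{lemma}\label{L:res}
Let $k\in\mathbb Z\setminus\{0\}$, let $f$ be a force, and let $g\in W^{3/2,2}(\pO)$, with norm $\|g\|$. There is a unique state $u=:S_kf+Z_kg$ in $W^{2,2}$ with slip $g$ such that $L_k(u,\varphi)=f(\varphi)$ for all $\varphi\in\cV$. With constants independent of $k$,
\begin{align}
|k|(\|u\|_2+|U_u|)+\|u\|_{2,2}&\le c\,(|f|_0+|k|\,\|g\|),\label{r0}\\
|k|\,|u|_\flat+\|\varrho^m\curl u\|_{1,2}&\le c_m(|f|_m+|k|\,\|g\|),\qquad m\ge1 .\label{rm}
\end{align}
For any forces $f,f'$ and any tangential $g$,
\begin{equation}\label{dual}
f(S_kf')=f'(S_kf),\qquad f(Z_kg)=-2\nu\int_\pO g\cdot\D(S_kf)n .
\end{equation}
\end{lemma}
\begin{proof}
In $\Omega^{2R_0}$ the field $E_g$ is a multiple of $\Sigma$. Hence, for $\varphi\in\cV$,
\[
L_k(E_g,\varphi)=\int_{\Omega_{2R_0}}(\ii k\sigma E_g-\nu\Delta E_g)\cdot\varphi+2\nu\int_\pO U_\varphi\cdot\D(E_g)n .
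\]
This is a force with $|\cdot|_m\le c_m|k|\,\|g\|$. Subtracting $E_g$, we may thus assume $g=0$.

The Lax--Milgram lemma gives a unique $u\in\cV$, and the choice $\varphi=u^*$ gives $|k|(\|u\|_2+|U_u|)+\|\nabla u\|_2\le c|f|_0$. The field $u$ is a weak solution of the steady Stokes system with right-hand side $F-\ii k\sigma u\in L^2$ and boundary value $U_u$. By the $L^2$ regularity theory in exterior domains \cite[Sections V.4--V.5]{Gab},
\[
\|\nabla^2u\|_2+\|\nabla p\|_2\le c\big(\|F-\ii k\sigma u\|_2+\|u\|_{1,2}+|U_u|\big).
\]
This proves \eqref{r0}, and \eqref{rm} follows from Lemma \ref{L:far}.

Both sides of the first identity in \eqref{dual} equal $L_k(S_kf,S_kf')$. For the second, let $\varphi=S_kf$, with pressure $q$. Since $g$ is tangential, $E_g$ has bounded support. Then
\[
f(Z_kg-E_g)=L_k(\varphi,Z_kg-E_g)=-L_k(\varphi,E_g),\qquad f(E_g)=L_k(\varphi,E_g)-\int_\pO g\cdot\T(\varphi,q)n .
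\]
We add these relations and use $g\cdot n=0$.
\end{proof}

Now let $g$ and $f$ be $T$-periodic with zero average. Denote by $\|g\|$ the norm of $g$ in $W^{1,2}(W^{3/2,2}(\pO))$, put $\|f\|_{(m)}^2=\int_0^T|f|_m^2$, and assume that $\|g\|$ and $\|f\|_{(1)}$ are finite. Applying Lemma \ref{L:res} to each Fourier mode, we obtain a state $W=\mathcal W(f,g)$ with zero average and slip $g$ such that
\begin{equation}\label{per}
\langle\partial_tW,\varphi\rangle+a(W,\varphi)=f(\varphi),\qquad\varphi\in\cH .
\end{equation}
Parseval's identity and the embedding $W^{1,2}(L^2)\cap L^2(W^{2,2})\subset C(W^{1,2})$ give, for $m\geq1$,
\begin{align}
\|W\|_{C(W^{1,2})}+\|U_W\|_{W^{1,2}(0,T)}+\|W\|_{L^2(W^{2,2})}&\le c\,(\|f\|_{(0)}+\|g\|),\label{p0}\\
\sup_t|W|_\flat+\big\||\partial_tW|_\flat\big\|_{L^2(0,T)}+\|\varrho^m\curl W\|_{L^2(W^{1,2})}&\le c_m(\|f\|_{(m)}+\|g\|).\label{pm}
\end{align}
A periodic force is called balanced if $f(t)$ is balanced for a.a.\ $t$ and $\|f\|_{(m)}<\infty$ for all $m$. The next lemma shows that the nonlinear term preserves this property.

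\begin{lemma}\label{L:bal}
Let $W=\mathcal W(f,g)$ and $W'=\mathcal W(f',g')$, with $f$ and $f'$ balanced. Then $\cN(W,W')$ is balanced.
\end{lemma}
\begin{proof}
We have
\[
\|\varrho^m(W'-U_{W'})\times\curl W\|_2\le c\,(\|W'\|_6+|U_{W'}|)\,\|\varrho^{m+1}\curl W\|_{1,2},
\]
and likewise with $W$ and $W'$ interchanged. So all the norms $\|\cN(W,W')\|_{(m)}$ are finite.

For $e\in\R^3$ and $r\geq R_0$, set $\varphi_r^e=\frac12\curl(\eta_r\,e\times x)\in\cH_c$. It equals $e$ in $\Omega_r$ and satisfies $|\nabla^j\varphi^e_r|\le c|e|r^{-j}$. It remains to prove that $B(W,W',\varphi_r^e)\to0$ as $r\to\infty$. By \eqref{per},
\[
\tfrac d{dt}\langle W,\varphi_r^e\rangle=f(\varphi_r^e)+\nu\int_{A_r}W\cdot\Delta\varphi_r^e .
\]
The right-hand side tends to $0$ in $L^2(0,T)$, because $f$ is balanced and $\|\Delta\varphi_r^e\|_2\le cr^{-1/2}$. As $W$ has zero average, $\langle W,\varphi_r^e\rangle\to0$ uniformly in $t$.

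Since $\eta_r$ is radial, $Q^\top\varphi_r^e(Qx)=\varphi_r^{Q^\top e}(x)$ for every rotation $Q$. Differentiating at $Q={\rm Id}$ gives $(\omega\times x)\cdot\nabla\varphi_r^e-\omega\times\varphi_r^e=-\varphi_r^{\omega\times e}$. Therefore
\[
b(W',W,\varphi_r^e)=\int_{A_r}W'\cdot\nabla\varphi_r^e\cdot W-\int_{A_r}\gamma_{W'}\cdot\nabla\varphi_r^e\cdot W^\circ+\langle W,\varphi_r^{\omega_{W'}\times e}\rangle .
\]
In the second integral $\Sigma$ has dropped out because $\gamma_{W'}\cdot\nabla\varphi_r^e$ is solenoidal with zero flux. The three terms are $O(r^{-1})$, $O(r^{-1/2})$ and $o(1)$, respectively. The same argument applies to $b(W,W',\varphi^e_r)$.
\end{proof}

\begin{lemma}\label{L:steady}
Let $f$ be a time-independent balanced force and $g\in W^{3/2,2}(\pO)$. There is a unique state $u=\mathcal U(f,g)$ with $u-E_g\in\cH$ and $a(u,\varphi)=f(\varphi)$ for all $\varphi\in\cH$. For $R\ge R_0$, the state $u^R=K_Ru$ belongs to $W^{2,2}$, and
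\begin{equation}\label{st}
\|\nabla(u-u^R)\|_2\le cR^{-3/2},\qquad \|\varrho^j(u^R)^\circ\|_2+\|\varrho^{j+1}\nabla(u^R)^\circ\|_2\le cR^{j/2},\quad j=0,1,
\end{equation}
with $c$ independent of $R$.
\end{lemma}
\begin{proof}
The Riesz theorem gives $u$, and $u\in W^{2,2}_{\rm loc}(\overline\Omega)$ by Stokes regularity. The field $u'=u-K_{R_0}u$ equals $u^\circ$ in $\Omega^{2R_0}$. It solves the Stokes system in $\R^3$ with a right-hand side $F'$ such that $\varrho^mF'\in L^2$ for all $m$. For $r>2R_0$ we have $a(\Sigma,\varphi_r^e)=-\nu\int\Sigma\cdot\Delta\varphi_r^e=0$, and so $\int F'\cdot\varphi_r^e=a(u,\varphi_r^e)=f(\varphi_r^e)$. Letting $r\to\infty$, we get $\int F'=0$.

Since $u'\in L^6$, we have $u'=\mathcal E*F'$, with $\mathcal E$ the Stokes fundamental tensor. Write $F'=F_1+F_2$, where $F_1$ is the restriction of $F'$ to $|x|<r/2$. Then $\|\nabla\mathcal E*F_2\|_2\le c\|F_2\|_{6/5}\le cr^{-2}$. Moreover, for $|x|>r$,
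\[
|\nabla\mathcal E*F_1(x)|\le c|x|^{-2}\Big|\int F_1\Big|+c|x|^{-3}\|\varrho F'\|_1,\qquad \Big|\int F_1\Big|=\Big|\int F_2\Big|\le cr^{-1}.
\]
Thus $\|\nabla u^\circ\|_{2,\Omega^r}\le cr^{-3/2}$ for all $r\ge R_0$. Hardy's inequality in $\Omega^r$ gives $\|u^\circ\|_{2,A_r}\le cr^{-1/2}$. We obtain \eqref{st} from \eqref{cut} by summing over dyadic annuli.
\end{proof}

\section{On the Velocity of the Body}
Assume \eqref{data} with $\overline{V_*}=0$. Define
\[
W_1=\mathcal W(0,V_*),\qquad W_2=\mathcal W\big(\cN(W_1,W_1)-\overline{\cN(W_1,W_1)},\,0\big).
\]
The quadratic and cubic \emph{thrusts} $G_2,G_3\in\cR'$, and the associated velocities $\zeta_2,\zeta_3\in\cR$, are
\begin{equation}\label{G}
G_2(\zeta)=\overline{B(W_1,W_1,h_\zeta)},\qquad G_3(\zeta)=2\,\overline{B(W_1,W_2,h_\zeta)},\qquad \zeta_j=\mathbb A^{-1}G_j .
\end{equation}
For the constrained body, $G_2(e_i)=\int_\Omega\overline{(W_1-\gamma_{W_1})\cdot\nabla h_{e_i}\cdot W_1}$ is the $i$-th component of the vector $G$ in \eqref{old}.

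\begin{theorem}\label{T:exp}
Assume \eqref{data} and $\overline{V_*}=0$. There are $\delta_0,c>0$, depending only on the body, $\nu$, $T$ and $V_*$, such that for $\delta\le\delta_0$ every weak solution $v$ satisfies
\begin{gather}
\big|\overline{U_v}-\delta^2\zeta_2-\delta^3\zeta_3\big|\le c\,\delta^{4-\kappa/2},\label{e1}\\
\big\|U_v-\delta U_{W_1}-\delta^2(U_{W_2}+\zeta_2)\big\|_{L^2(0,T)}\le c\,\delta^3 .\label{e2}
\end{gather}
\end{theorem}
\begin{proof}
By Lemma \ref{L:bal}, $\cN(W_1,W_1)$ is balanced, and hence so are its average and its oscillatory part. A second application of the lemma shows that $\cN(W_1,W_2)$ is balanced. We may thus define
\[
u_2=\mathcal U\big(\overline{\cN(W_1,W_1)},0\big),\qquad u_3=\mathcal U\big(2\overline{\cN(W_1,W_2)},0\big).
\]
By \eqref{lor}, $U_{u_j}=\zeta_j$. Let $R=\delta^{\kappa-2}$ and $\Lambda=R^{\kappa/2}=\delta^{-\kappa/2}$, and set
\[
z_1=W_1,\quad z_2=W_2+u_2^R,\quad f_3=2\cN(z_1,z_2),\quad W_3=\mathcal W(f_3-\overline{f_3},0),\quad z_3=W_3+u_3^R .
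\]
Since $W_1$ has zero average, $\overline{f_3}=2\overline{\cN(W_1,W_2)}$.

For $j=0,1$, Lemma \ref{L:lamb} and \eqref{st} give
\[
|\cN(W_1,u_2^R)|_j\le c\big(\|W_1\|_{2,2}+\|\varrho^2\curl W_1\|_{1,2}\big)+c\,|U_{W_1}|\big(1+\|\varrho^{j+\kappa}\nabla u_2^R\|_2\big).
\]
Hence $\|f_3\|_{(0)}\le c$ and $\|f_3\|_{(1)}\le c\Lambda$. From \eqref{p0}, \eqref{pm} and \eqref{st} we infer, uniformly in $t$ and $\delta$,
\begin{equation}\label{zj}
\|z_j\|_6+|U_{z_j}|\le c,\qquad\tn{z_j}\le c\Lambda,\qquad j=1,2,3 .
\end{equation}
The state $z=\delta z_1+\delta^2z_2+\delta^3z_3$ thus belongs to $\mathcal Z$, and $\tn z\le c\delta\Lambda\le c_0$ for small $\delta$. By construction,
\[
{\rm Res}_z(\varphi)=\sum_{j=2}^3\delta^ja(u_j^R-u_j,\varphi)-\sum_{i+j\ge4}\delta^{i+j}b(z_i,z_j,\varphi).
\]
Lemma \ref{L:comp}, \eqref{st}, \eqref{b1} and \eqref{zj} now yield
\[
\|v-z\|_{L^2(\cH)}\le c\big(\delta^2R^{-3/2}+\delta^4\Lambda\big)\le c\,\delta^{4-\kappa/2}.
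\]
By \eqref{korn}, the same bound holds for $\|U_v-U_z\|_{L^2(0,T)}$. Since $\overline{U_z}=\delta^2\zeta_2+\delta^3\zeta_3$ and $|U_{z_3}|\le c$, both assertions follow.
\end{proof}

The same method applies when the average of $V_*$ is not zero. For the constrained body it improves the remainder $o(\delta)$ of \cite[Theorem 3.1]{Ga20} to $O(\delta^2)$.

\begin{theorem}\label{T:mean}
Assume \eqref{data}. Let $W_1=\mathcal W(0,V_*-\overline{V_*})$, $u_1=\mathcal U(0,\overline{V_*})$ and $\zeta_1=U_{u_1}$. For small $\delta$, every weak solution satisfies
\[
\|U_v-\delta(U_{W_1}+\zeta_1)\|_{L^2(0,T)}\le c\,\delta^{2-\kappa/4}.
\]
\end{theorem}
\begin{proof}
Take $z=\delta(W_1+u_1^R)$ with $R=\delta^{-1/(1+\kappa)}$. As above, $\tn z\le c\delta R^{\kappa/2}$, and the residual is bounded by $c(\delta R^{-3/2}+\delta^2R^{\kappa/2})\le c\delta^{2-\kappa/4}$. Apply Lemma \ref{L:comp}.
\end{proof}

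\section{Sufficient Conditions for Self-Propulsion}
Let $\gamma+\omega\times x=U_v$, and denote by $\widehat\omega$ the matrix of $y\mapsto\omega\times y$. In the inertial frame that coincides with the body frame at $t=0$, the orientation $Q$ and the center of mass $x_c$ of $\sB$ obey
\[
\dot Q=Q\widehat\omega,\qquad \dot x_c=Q\gamma,\qquad Q(0)={\rm Id},\qquad x_c(0)=0 .
\]
Periodicity gives $x_c(jT)=\sum_{i=0}^{j-1}Q(T)^ix_c(T)$. Let $\Pi$ be the orthogonal projection onto the space of vectors fixed by $Q(T)$, and define the \emph{drift}
\[
\mathcal D=T^{-1}\,\Pi\,x_c(T).
\]
Then $x_c(t)-t\mathcal D$ is bounded. So $\sB$ self-propels, in the sense that it travels arbitrarily far, if and only if $\mathcal D\ne0$.

For $\overline{V_*}=0$, write $U_{W_1}=\gamma_1+\omega_1\times x$ and $\vartheta(t)=\int_0^t\omega_1$, and set
\begin{equation}\label{Xi}
\xi=\gamma_{\zeta_2}+\overline{\vartheta\times\gamma_1},\qquad \varpi=\omega_{\zeta_2}+\tfrac12\,\overline{\vartheta\times\omega_1},\qquad \Xi=\xi+\varpi\times x\in\cR,
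\end{equation}
where $\zeta_j=\gamma_{\zeta_j}+\omega_{\zeta_j}\times x$. The terms containing $\vartheta$ arise because rigid motions do not commute. Such terms are well known in the theory of swimming at zero Reynolds number \cite{SW}. For the constrained body, $\varpi=0$ and $\xi=\mathbb A^{-1}G$.

\begin{theorem}\label{T:drift}
Assume \eqref{data}. The following hold as $\delta\to0$, uniformly over all weak solutions.
\begin{itemize}
\item[\rm(a)] If $\sB$ is constrained and $\overline{V_*}=0$, then $\mathcal D=\delta^2\zeta_2+\delta^3\zeta_3+O(\delta^4)$. Thus $\sB$ self-propels for small $\delta$ if $(G_2,G_3)\ne(0,0)$.
\item[\rm(b)] If $\sB$ is free, $\overline{V_*}=0$ and $\varpi\ne0$, then
\[
\mathcal D=\delta^2\,\frac{\xi\cdot\varpi}{|\varpi|^2}\,\varpi+O(\delta^3).
\]
Thus $\sB$ self-propels for small $\delta$ if $\xi\cdot\varpi\ne0$.
\item[\rm(c)] If $\sB$ is free and $\omega_{\zeta_1}\ne0$, then $\mathcal D=\delta\,(\gamma_{\zeta_1}\cdot\omega_{\zeta_1})\,\omega_{\zeta_1}/|\omega_{\zeta_1}|^2+O(\delta^{7/4})$.
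\end{itemize}
\end{theorem}
\begin{proof}
In case (a) we have $\mathcal D=\overline\gamma$, and \eqref{e1} applies. In case (b), Picard iteration and \eqref{e2} give $Q(t)={\rm Id}+\delta\widehat{\vartheta}(t)+O(\delta^2)$ on $[0,T]$, and
\[
Q(T)={\rm Id}+\delta^2\Big(T\widehat{\omega_{\zeta_2}}+\int_0^T\widehat\vartheta\,\widehat{\omega_1}\Big)+O(\delta^3).
\]
The matrix $\widehat\vartheta\,\widehat{\omega_1}+\widehat{\omega_1}\,\widehat\vartheta$ is the derivative of $\widehat\vartheta^{\,2}$, so its integral over a period is zero. On the other hand, $\widehat\vartheta\,\widehat{\omega_1}-\widehat{\omega_1}\,\widehat\vartheta=\widehat{\vartheta\times\omega_1}$. Therefore
\[
Q(T)={\rm Id}+\delta^2T\widehat\varpi+O(\delta^3),\qquad x_c(T)=\int_0^TQ\gamma=\delta^2T\xi+O(\delta^3).
\]
For small $\delta$, $Q(T)$ is thus a nontrivial rotation whose unit axis $e$ satisfies $\varpi\times e=O(\delta)$. Hence $\Pi=\varpi\otimes\varpi/|\varpi|^2+O(\delta)$, which proves (b). In case (c), Theorem \ref{T:mean} gives $Q(T)={\rm Id}+\delta T\widehat{\omega_{\zeta_1}}+O(\delta^{7/4})$ and $x_c(T)=\delta T\gamma_{\zeta_1}+O(\delta^{7/4})$, and we conclude in the same way.
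\end{proof}

\section{On Boundary Data of Short Wavelength}
It remains to show that the conditions of Theorem \ref{T:drift}(a),(b) can be met. From now on, $\Gamma$ is a nonempty open subset of $\pO$ of class $C^\infty$, and $\mathcal G$ is the space of real, smooth, tangential fields with compact support in $\Gamma$. All states in this section have zero flux. Since $\nabla h_\zeta$ is bounded, \eqref{b0} implies
\begin{equation}\label{Bh}
|B(u,v,h_\zeta)|\le c\,|u|_\flat|v|_\flat .
\end{equation}

A \emph{wave} is a pair $(\theta,\chi)$ of real smooth functions on an open set $\Gamma'\Subset\Gamma$, such that the surface gradient of $\theta$ has length $1$ and $\chi$ has compact support in $\Gamma'$. Let $d$ be the distance from $\pO$ and $N=\nabla d$, so that $N=-n$ on $\Gamma$. In a thin collar $\mathcal O\subset\overline{\Omega_{R_0}}$ over $\Gamma'$, we extend $\theta$ to be constant along normals, and $\chi$ to be smooth with compact support. We set
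\[
\tau=\nabla\theta,\qquad\beta=N\times\tau .
\]
Then $\tau\cdot N=0$ and $|\tau|^2=1+O(d)$. By taking for $\theta$ the signed geodesic distance from a curve, we can make $\beta$ equal to any given unit tangent vector at any given point of $\Gamma$.

For small $\eps>0$ we define
\begin{equation}\label{w}
w_\eps=\curl\big[\chi\,(\eps N-d\,\beta)\,\ee^{-d/\eps}\cos(\theta/\eps)\big],\qquad U_{w_\eps}=0,\qquad g_\eps=w_\eps|_\pO .
\end{equation}
The potential in \eqref{w} is normal to $\pO$ at the boundary, so $g_\eps\in\mathcal G$.

Put $s=d/\eps$. Let $\cL$ be the class of finite sums of terms $\eps^js^l\ee^{-s}\ee^{\pm\ii\theta/\eps}\psi(x)$, where $j,l\ge0$ and $\psi$ is smooth up to $\Gamma$, independent of $\eps$, and compactly supported in $\mathcal O$. Multiplication by $d$ maps $\cL$ into $\eps\cL$, and differentiation maps it into $\eps^{-1}\cL$. Computing the curl, we find
\begin{equation}\label{w0}
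w_\eps-\chi\,\ee^{-s}\Big[(1-s)\cos\frac\theta\eps\;\tau+\sin\frac\theta\eps\;(\beta+sN)\Big]\in\eps\cL .
\end{equation}
In particular $\|w_\eps\|_q\le c\,\eps^{1/q}$ for $1\le q<\infty$. Below, the wave and the integer $k\ge1$ are fixed, and constants may depend on them.

\begin{lemma}\label{L:wkb}
Let $X_\eps=Z_kg_\eps$ and $y_\eps=X_\eps-w_\eps$. Then
\[
\|y_\eps\|_{1,2}\le c\,\eps^{1/2},\qquad |y_\eps|_\flat+\|y_\eps\|_{\infty,\Omega^{4R_0}}+\|\varrho^2\curl y_\eps\|_{2,\Omega^{4R_0}}\le c\,\eps^{3/2}.
\]
\end{lemma}
\begin{proof}
Let $p_\eps=2\nu\eps^{-1}\chi\ee^{-s}\sin(\theta/\eps)$. By \eqref{w0}, both $\nu\Delta w_\eps$ and $\nabla p_\eps$ are equal, modulo $\eps^{-1}\cL$, to
\[
2\nu\eps^{-2}\chi\,\ee^{-s}\big[\cos(\theta/\eps)\,\tau-\sin(\theta/\eps)\,N\big].
\]
Hence $F_\eps=\nu\Delta w_\eps-\nabla p_\eps-\ii k\sigma w_\eps\in\eps^{-1}\cL$. Moreover, $y_\eps=S_kf_\eps$, where
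\[
f_\eps(\varphi)=-L_k(w_\eps,\varphi)=\int_\Omega F_\eps\cdot(\varphi-U_\varphi)+\int_\Omega F_\eps\cdot U_\varphi-\int_\pO U_\varphi\cdot\T(w_\eps,p_\eps)n .
\]
The derivative $\partial_\theta=|\tau|^{-2}\tau\cdot\nabla$ is tangent to $\Gamma$ and satisfies $\partial_\theta\theta=1$, $\partial_\theta s=0$. Each integration by parts along it therefore gains a factor $\eps$ and creates no boundary term. It follows that the last two integrals are $O(\eps^j)|U_\varphi|$ for every $j$.

The field $\psi=\varphi-U_\varphi$ vanishes on $\pO$. By Hardy's inequality,
\[
\Big|\int_\Omega F_\eps\cdot\psi\Big|\le\|d\,F_\eps\|_2\,\|\psi/d\|_{2,\mathcal O}\le c\,\eps^{1/2}\|\varphi\|_{1,2}.
\]
If $\varphi\in W^{2,2}$, then $\partial_\theta\psi$ also vanishes on $\Gamma'$, and we may integrate by parts once before applying Hardy's inequality. Thus, for $\varphi\in\cV$,
\[
|f_\eps(\varphi)|\le c\,\eps^{1/2}\|\varphi\|_{1,2},\qquad|f_\eps(\varphi)|\le c\,\eps^{3/2}\|\varphi\|_{2,2}.
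\]
The first bound, with $\varphi=y_\eps^*$, gives the estimate of $\|y_\eps\|_{1,2}$. The second, with \eqref{dual} and \eqref{r0}, gives $|f(y_\eps)|=|f_\eps(S_kf)|\le c\eps^{3/2}|f|_0$ for every force $f$. So $\|y_\eps\|_2+|U_{y_\eps}|\le c\eps^{3/2}$. Since $F_\eps=0$ in $\Omega^{R_0}$, Lemma \ref{L:far} completes the proof.
\end{proof}

\begin{lemma}\label{L:rey}
Uniformly for $\varphi\in\cV$ with $\|\varphi\|_{2,2}\le1$,
\[
\lim_{\eps\to0}\frac1\eps\int_\Omega w_\eps\cdot\nabla\varphi\cdot w_\eps=\frac18\int_\Gamma\chi^2\beta\cdot\partial_N(\varphi-U_\varphi)=-\frac14\int_\Gamma\chi^2\beta\cdot\D(\varphi)n .
\]
\end{lemma}
\begin{proof}
The field $\varphi-U_\varphi$ is solenoidal and vanishes on $\pO$. Hence its normal derivative $\mathsf t$ is tangential, and $2\D(\varphi)=N\otimes\mathsf t+\mathsf t\otimes N$ on $\Gamma$. This proves the second equality.

The integrand on the left is $w_\eps\cdot\D(\varphi)w_\eps$. In normal coordinates, the values of $\D(\varphi)$ at heights $d$ and $0$ differ by $O(d^{1/2})$ in $L^2(\Gamma')$. With an error $O(\eps^{3/2})$, we may therefore replace $\D(\varphi)$, the Jacobian and the smooth coefficients in \eqref{w0} by their boundary values. The integral becomes
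\begin{equation}\label{prof}
\eps\int_\Gamma\int_0^\infty\chi^2s\,\ee^{-2s}\Big[\sin^2\frac\theta\eps\;\beta\cdot\mathsf t+(1-s)\sin\frac\theta\eps\cos\frac\theta\eps\;\tau\cdot\mathsf t\Big]\,ds .
\end{equation}
The fields $\mathsf t$ range in a precompact subset of $L^2(\pO)$, so the Riemann--Lebesgue lemma applies uniformly. The claim follows from $\frac12\int_0^\infty s\,\ee^{-2s}ds=\frac18$.
\end{proof}

For $V_*=2g_\eps\cos k\sigma t$ we have $W_1=X_\eps\ee^{\ii k\sigma t}+X_\eps^*\ee^{-\ii k\sigma t}$, and so $G_2(\zeta)=2B(X_\eps,X_\eps^*,h_\zeta)$. This quantity can always be made positive.

\begin{lemma}\label{L:quad}
Let $\zeta\in\cR\setminus\{0\}$ and $k\ge1$. There are a wave and $j\in\{1,2\}$ such that $\eps^{-j}B(X_\eps,X_\eps^*,h_\zeta)$ has a positive limit as $\eps\to0$.
\end{lemma}
\begin{proof}
Write $h=h_\zeta$ and $\psi=h-\zeta$, and let $q$ be the pressure associated with $h$. We first show that $\partial_N\psi$ and $\partial_N^2\psi$ cannot both vanish identically on $\Gamma$. If they did, we would have $\nabla q=\nu\Delta\psi=0$ on $\Gamma$. After subtracting a constant from $q$, both $\psi$ and $\T(\psi,q)n$ would vanish on a small disc in $\Gamma$. The extension of $(\psi,q)$ by zero across this disc would then solve the Stokes system, and so be analytic. It would follow that $h=\zeta$ in $\Omega$, which contradicts $h\in L^6$.

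Let $j$ be the least index for which $\mathsf t=\partial_N^j\psi|_\Gamma\not\equiv0$. Over compact subsets of $\Gamma$ we have $\nabla\psi=d^{j-1}N\otimes\mathsf t+O(d^j)$, and $\mathsf t$ is tangential because $\Div\psi=0$. Choose the wave so that $\chi\not\equiv0$ on $\Gamma$ and $\beta\cdot\mathsf t>0$ on its support. The computation that led to \eqref{prof}, with the additional factor $(\eps s)^{j-1}$, gives
\[
\eps^{-j}B(w_\eps,w_\eps,h)\to\frac12\int_0^\infty s^j\ee^{-2s}\,ds\int_\Gamma\chi^2\beta\cdot\mathsf t>0 .
\]
Next, $2B(w_\eps,y_\eps,h)=2\int_\Omega w_\eps\cdot\D(h)y_\eps+b_0(U_{y_\eps},w_\eps,h)$. By Lemma \ref{L:wkb}, this is bounded by
\[
c\,\|d^{j-1}w_\eps\|_2\|y_\eps\|_2+c\,|U_{y_\eps}|\,\|w_\eps\|_1\le c\,(\eps^{j+1}+\eps^{5/2}),
\]
and the same holds with $y_\eps^*$ in place of $y_\eps$. Finally, $B(y_\eps,y_\eps^*,h)=O(\eps^3)$ by \eqref{Bh}. All these terms are $o(\eps^j)$.
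\end{proof}

We now turn to the cubic thrust. A short wave of frequency $k$ generates, at frequency $2k$, the flow that would be produced by the slip $\eps\chi^2\beta/(8\nu)$. This reduces the cubic thrust to the quadratic one.

\begin{lemma}\label{L:cub}
Let $\zeta\in\cR\setminus\{0\}$ and $k\ge1$. There are $g,g'\in\mathcal G$ such that $G_3(\zeta)\ne0$ for the datum $V_*=2g\cos k\sigma t+2g'\cos2k\sigma t$.
\end{lemma}
\begin{proof}
Write $h=h_\zeta$, and consider on $\mathcal G$ the real bilinear form
\[
\mathsf q(g,g')=\re B\big(Z_{2k}g,(Z_{2k}g')^*,h\big).
\]
By Lemma \ref{L:quad} there is $g'$ with $\mathsf q(g',g')>0$. The fields $\chi^2\beta$ coming from waves span $\mathcal G$. Indeed, near each point two choices of $\theta$ give fields $\beta$ that form a tangent frame. Moreover, each smooth compactly supported function $\phi$ equals $\frac14[(\phi_1+\phi)^2-(\phi_1-\phi)^2]$, where $\phi_1$ is a cut-off equal to $1$ on the support of $\phi$. A partition of unity gives the claim. We can therefore fix a wave such that
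\[
\mathsf q(g_0,g')\ne0,\qquad g_0=\chi^2\beta/(8\nu).
\]

Take $g=g_\eps$ and put $Y=(Z_{2k}g')^*$. Then $W_1$ is the sum of $X_\eps\ee^{\ii k\sigma t}+Y\ee^{-2\ii k\sigma t}$ and its conjugate. The Fourier coefficients of $W_2$ with indices $2k$ and $-k$ are $P_\eps$ and $2P'_\eps$, where
\[
P_\eps=S_{2k}\cN(X_\eps,X_\eps),\qquad P_\eps'=S_{-k}\cN(X_\eps,Y).
\]
Hence, by \eqref{G},
\begin{equation}\label{G3}
G_3(\zeta)=4\re B(Y,P_\eps,h)+8\re B(X_\eps,P'_\eps,h).
\end{equation}

Let $\varphi\in\cV$ with $\|\varphi\|_{2,2}\le1$. H\"older's inequality and \eqref{b0} give $|B(y_\eps,u,\varphi)|\le c|y_\eps|_\flat(\|u\|_3+|u|_\flat)$. By Lemma \ref{L:wkb}, this is $O(\eps^{3/2})$ for each of $u=w_\eps,\,y_\eps,\,Y$. Since $Y$ is bounded, we also have $|B(w_\eps,Y,\varphi)|\le c\|w_\eps\|_{6/5}\le c\eps^{5/6}$. Together with Lemma \ref{L:rey}, these bounds give, uniformly in $\varphi$,
\[
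\eps^{-1}B(X_\eps,X_\eps,\varphi)\to-2\nu\int_\pO g_0\cdot\D(\varphi)n,\qquad B(X_\eps,Y,\varphi)=O(\eps^{5/6}).
\]
Let $f$ be any force with $|f|_0\le1$. We take $\varphi=S_{2k}f$ in the first relation and $\varphi=S_{-k}f$ in the second. By \eqref{r0} and \eqref{dual}, we obtain
\begin{equation}\label{conv}
\eps^{-1}P_\eps-Z_{2k}g_0\to0,\qquad P'_\eps=O(\eps^{5/6})
\end{equation}
in the norm of $L^2\times\cR$.

In $\Omega^{4R_0}$ we have $X_\eps=y_\eps$, and also $U_{X_\eps}=U_{y_\eps}$. By Lemmas \ref{L:lamb} and \ref{L:wkb}, the densities of $\cN(X_\eps,X_\eps)$ and $\cN(X_\eps,Y)$, multiplied by $\varrho$, are therefore $O(\eps^3)$ and $O(\eps^{3/2})$ in $L^2(\Omega^{4R_0})$. Lemma \ref{L:far} with $r=4R_0$ then shows that \eqref{conv} holds in the norm $|\cdot|_\flat$ as well. Since $|X_\eps|_\flat\le c\eps^{1/2}$, we deduce from \eqref{G3} and \eqref{Bh} that
\[
G_3(\zeta)=4\eps\,\mathsf q(g_0,g')+o(\eps)+O(\eps^{4/3}),
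\]
which is not zero for small $\eps$.
\end{proof}

\section{On the Range of the Thrusts}
We need a version for cones of B\'ar\'any's colorful Carath\'eodory theorem \cite{Ba}. We include its short proof.

\begin{lemma}\label{L:cone}
Let $C_1,\dots,C_D$ be subsets of a Euclidean space of dimension $D$, each closed under multiplication by nonnegative numbers. Suppose that, for every $\zeta\ne0$, each $C_i$ contains a vector whose scalar product with $\zeta$ is positive. Then $C_1+\dots+C_D$ is the whole space.
\end{lemma}
\begin{proof}
By compactness of the unit sphere, we may assume that each $C_i$ is a finite union of rays. The sum is then closed. Given $x$, let $y=\sum y_i$, $y_i\in C_i$, be a point of the sum nearest to $x$, and suppose that $\zeta=x-y\ne0$. By Carath\'eodory's theorem for cones, we may take the nonzero $y_i$ to be linearly independent. By minimality they are orthogonal to $\zeta$, so at least one $y_i$ is zero. Replacing it with a small element of $C_i$ whose product with $\zeta$ is positive brings $y$ closer to $x$. This is a contradiction.
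\end{proof}

Let $\mathcal S_\Gamma$ be the space of finite sums $\sum_{k\ge1}g_k(x)\cos k\sigma t$ with $g_k\in\mathcal G$. Its elements are smooth, tangential, supported in $\Gamma$, and have zero average.

\begin{theorem}\label{T:onto}
Let $\Gamma$ be any nonempty open subset of $\pO$ of class $C^\infty$, and let $M$, $I$, $\nu$ and $T$ be arbitrary. Both for the free and for the constrained body:
\begin{itemize}
\item[\rm(i)] the map $V_*\mapsto\Xi$ defined by \eqref{Xi} sends $\mathcal S_\Gamma$ onto $\cR$;
\item[\rm(ii)] the map $V_*\mapsto(G_2,G_3)$ defined by \eqref{G} sends $\mathcal S_\Gamma$ onto $\cR'\times\cR'$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $D=\dim\cR$, and give $\cR$ the scalar product $(\mathbb A\zeta')(\zeta)$. The maps $V_*\mapsto\zeta_2$ and $V_*\mapsto\Xi$ are homogeneous of degree two. By Parseval's identity, they are additive on data with disjoint sets of frequencies. (The average of $\vartheta$ does not contribute to \eqref{Xi}, since $\overline{\gamma_1}=\overline{\omega_1}=0$.)

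Fix $k\ge1$ and $\zeta\ne0$, and take $V_*=2g_\eps\cos k\sigma t$ as in Lemma \ref{L:quad}. For small $\eps$ we have $(\mathbb A\zeta_2)(\zeta)=G_2(\zeta)\ge c\eps^2$ with $c>0$. By Lemma \ref{L:wkb}, $|\Xi-\zeta_2|\le c'|U_{X_\eps}|^2=O(\eps^3)$, so that also $(\mathbb A\Xi)(\zeta)>0$. Thus the values of $\Xi$ on data of the single frequency $k$ form a set as in Lemma \ref{L:cone}, and so do the values of $\zeta_2$. Consequently, either $\Xi$ or $\zeta_2$ can be given an arbitrary value by using any $D$ distinct frequencies. This proves (i).

To prove (ii), we use the blocks of frequencies
\[
\{5^i,\,2\cdot5^i\}\quad(0\le i<D),\qquad\{5^i\}\quad(D\le i<2D).
\]
The thrust $G_3$ is a sum of contributions from triples of positive frequencies with $k_1+k_2=k_3$. Among those listed, the only such triples are $(5^i,5^i,2\cdot5^i)$ with $i<D$. Hence $G_3$ is additive over the blocks, and the last $D$ blocks do not contribute to it.

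By Lemma \ref{L:cub}, the values of $G_3$ on any one of the first $D$ blocks lie in no proper subspace of $\cR'$. We can therefore choose, one after the other, data in these blocks whose cubic thrusts form a basis of $\cR'$. Multiplying a datum by $\lambda\in\R$ multiplies its cubic thrust by $\lambda^3$. So a linear combination of these data has any prescribed $G_3$. Finally, we use the last $D$ blocks to bring $G_2$ to its prescribed value.
\end{proof}

\begin{corollary}\label{C}
Let $\Gamma$ be as in Theorem \ref{T:onto}, and let $e\in\R^3\setminus\{0\}$.
\begin{itemize}
\item[\rm(a)] Whether $\sB$ is free or constrained, there is $V_*\in\mathcal S_\Gamma$ such that all weak solutions have drift $\mathcal D=\delta^2e+O(\delta^3)$.
\item[\rm(b)] If $\sB$ is constrained, there is $V_*\in\mathcal S_\Gamma$ with $G=0$ such that all weak solutions have drift $\mathcal D=\delta^3e+O(\delta^4)$.
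\item[\rm(c)] In the space of data \eqref{data} with zero average there is an open and dense set of $V_*$ for which $\sB$, free or constrained, self-propels for all sufficiently small $\delta$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), choose $\xi=e$ and, if $\sB$ is free, also $\varpi=e$. For (b), choose $\zeta_2=0$ and $\zeta_3=e$. In both cases apply Theorem \ref{T:drift}. For (c), note that by \eqref{pm} and \eqref{b0} the vectors $\xi$ and $\varpi$ are continuous quadratic functions of $V_*$. So $|\xi|^2$ for the constrained body, and $\xi\cdot\varpi$ for the free body, are continuous polynomials in $V_*$. By Theorem \ref{T:onto} they are not identically zero. Their zero sets are therefore closed and have empty interior.
\end{proof}

\begin{remark}
By Remark \ref{R:strong}, these results apply to the strong solutions of \cite{Ga20}. Choosing both $G_2$ and $G_3$ different from zero, we see that the remainder $O(\delta^{11/4})$ in \eqref{old} can be replaced by $O(\delta^3)$ but not by $o(\delta^3)$. The example in \cite[Section 9]{Ga20} shows that \emph{some} data with $G=0$ produce no net motion; Corollary \ref{C}(b) shows that others do produce it. Furthermore, all our data are tangential. Hence a nonzero thrust does not require mass to cross the boundary, contrary to the expectation expressed in \cite[Remark 9.1]{Ga20}.
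\end{remark}

\begin{remark}
We do not claim that weak solutions are unique, nor that the exponent $7/2$ in \eqref{new} is optimal. For the free body with $\overline{V_*}=0$ and $\xi\cdot\varpi=0$, Theorem \ref{T:drift} does not decide whether the drift vanishes.
\end{remark}

\end{document}
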